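\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}

\begin{document}

\title{An explicit domain with non-plurisubharmonic squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We show, using Cauchy's inequalities, that the strictly pseudoconvex domain
$\{|z|^2+|w|^2+|z^{100}w|^2<4\}$ has a non-plurisubharmonic squeezing function. This gives a short proof of a theorem of Forn{\ae}ss and Shcherbina.}

\section{Introduction}

The squeezing function measures how closely a domain, seen from one of its points, resembles the unit ball $\B^n\subset\C^n$. It grew out of the work of Liu, Sun and Yau \cite{LSY} and of Yeung \cite{Y} on invariant metrics, and was defined by Deng, Guan and Zhang \cite{DGZ12}.

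\begin{definition}
The \emph{squeezing function} of a bounded domain $\Omega\subset\C^n$ assigns to $p\in\Omega$ the supremum $S_\Omega(p)$ of the radii $r>0$ for which some injective holomorphic map $f:\Omega\to\B^n$ satisfies $f(p)=0$ and $r\B^n\subset f(\Omega)$.
\end{definition}

This function is a biholomorphic invariant. On a smoothly bounded strictly pseudoconvex domain it tends to its largest possible value, $1$, at the boundary \cite{DGZ16,KZ}, and one may ask whether it is plurisubharmonic there. Forn{\ae}ss and Shcherbina \cite{FS} showed that it need not be. They build a non-smooth domain over an annulus by an infinite induction, and estimate its Carath\'eodory and Kobayashi metrics. They then exhaust it by strictly pseudoconvex domains and apply the theorem of \cite{DGZ16} on the stability of squeezing functions under exhaustion. Later, Rong and Yang \cite{RY} computed the squeezing function of a ball with finitely many complex hyperplanes removed, and arranged for it to be larger at the centre than on a concentric sphere. Those domains are not smooth, and to deduce the result of \cite{FS} from them one again passes through exhaustion and stability.

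Here we write down a smooth example directly.

\begin{theorem}
The set
\[
\Omega=\{(z,w)\in\C^2:\ |z|^2+|w|^2+|z^{100}w|^2<4\}
\]
is a bounded strictly pseudoconvex domain with smooth boundary, and $S_\Omega$ is not plurisubharmonic. More precisely,
\[
S_\Omega(0,0)\ge\tfrac12,\qquad\text{while}\qquad S_\Omega(z,0)\le\tfrac25\quad\text{for }|z|=1.
\]
\end{theorem}

The upper bound rests on an idea from \cite[Lemmas 4 and 5]{FS}: bounds on $w$ and $z^mw$ allow large discs through $(1,0)$ in the two coordinate directions, but not in the diagonal direction. Forn{\ae}ss and Rong \cite{FR} use the same kind of obstruction in $\C^3$. We reprove what we need in a few lines, without invariant metrics. What is new is the domain. It lies between $\B^2$ and $2\B^2$ whatever the exponent is, so the lower bound at the origin is immediate, and a single circle around the origin suffices. No induction, smoothing or stability theorem is needed.

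\section{Preliminaries}

Let $\Delta$ be the unit disc and $\|\cdot\|$ the Euclidean norm. Recall that an injective holomorphic map from a domain in $\C^n$ to $\C^n$ is biholomorphic onto its image. Recall also Cauchy's inequalities: if $g:\Delta\to\C^n$ is holomorphic and $\|g\|\le M$, then each Taylor coefficient of $g$ at $0$ has norm at most $M$.

\begin{lemma}
Let $D\subset\C^2$ be a bounded domain containing $(1+\zeta,0)$ and $(1,\zeta)$ for all $\zeta\in\Delta$. If $m$ is a positive integer and $|(z^m-1)w|\le4$ on $D$, then $S_D(1,0)\le 4/\sqrt m$.
\end{lemma}

\begin{proof}
Put $q=(1,0)$, and let $f:D\to\B^2$ be injective and holomorphic, with $f(q)=0$ and $r\B^2\subset f(D)$. Cauchy's inequalities for $f(1+\zeta,0)$ and $f(1,\zeta)$ show that the partial derivatives $f_z(q)$ and $f_w(q)$ have norm at most $1$. So does their average $v=f'(q)(\frac12,\frac12)$. Hence
\[
\bigl(z(\zeta),w(\zeta)\bigr):=f^{-1}(r\zeta v)=\bigl(1+\tfrac r2\zeta,\ \tfrac r2\zeta\bigr)+O(\zeta^2)
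\]
is a well-defined holomorphic map from $\Delta$ to $D$. The function
\[
\bigl(z(\zeta)^m-1\bigr)\,w(\zeta)=\frac{mr^2}{4}\,\zeta^2+O(\zeta^3)
\]
is bounded by $4$ on $\Delta$, so Cauchy's inequalities give $mr^2/4\le4$, that is, $r\le4/\sqrt m$.
\end{proof}

\section{Example}

\begin{proof}[Proof of the Theorem]
Put $m=100$ and $\rho=|z|^2+|w|^2+|z^mw|^2$, so that $\Omega=\{\rho<4\}$. The polynomial $\rho$ is strictly plurisubharmonic, being the sum of $|z|^2+|w|^2$ and a plurisubharmonic function. For $(z,w)\ne(0,0)$, the function $t\mapsto\rho(tz,tw)$ has positive derivative for $t>0$. Thus $\Omega$ is star-shaped, hence connected, and $d\rho\neq0$ on its boundary. So $\Omega$ is a strictly pseudoconvex domain with smooth boundary.

Since $\B^2\subset\Omega\subset2\B^2$, the domain is bounded, and the map $(z,w)\mapsto(z/2,w/2)$ shows that $S_\Omega(0,0)\ge\frac12$.

For $\zeta\in\Delta$ we have $\rho(1+\zeta,0)=|1+\zeta|^2<4$ and $\rho(1,\zeta)=1+2|\zeta|^2<4$. On $\Omega$ we have $|(z^m-1)w|\le|z^mw|+|w|<4$. The Lemma therefore gives $S_\Omega(1,0)\le\frac25$. The rotations $(z,w)\mapsto(e^{i\theta}z,w)$ are automorphisms of $\Omega$, so $S_\Omega(z,0)\le\frac25$ whenever $|z|=1$.

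The closed disc $\overline\Delta\times\{0\}$ lies in $\Omega$, and $S_\Omega$ is larger at its centre than anywhere on its boundary circle. Hence $S_\Omega$ is not plurisubharmonic.
\end{proof}

\begin{remark}
The constants $\frac12$ and $\frac25$ can be brought arbitrarily close to $1$ and $0$. Take $0<\delta\le1$, an integer $m\ge1/\delta$, and $D=\{\rho<(1+\delta)^2\}$. On $\B^2$ we have $|z^mw|^2\le\max_{0\le t\le1}t^m(1-t)<1/m\le\delta$. Thus $\B^2\subset D\subset(1+\delta)\B^2$ and $S_D(0,0)\ge1/(1+\delta)$. Also, $D$ contains $(1+\delta\zeta,0)$ and $(1,\delta\zeta)$ for $\zeta\in\Delta$. The proof of the Lemma, with $v=f'(q)(\frac\delta2,\frac\delta2)$, then gives $S_D(z,0)\le4/(\delta\sqrt m)$ for $|z|=1$. It remains to choose first $\delta$ small and then $m$ large.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DGZ12}
F. Deng, Q. Guan and L. Zhang, \emph{Some properties of squeezing functions on bounded domains}, Pacific J. Math. {\bf 257} (2012), 319--341.

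\bibitem{DGZ16}
F. Deng, Q. Guan and L. Zhang, \emph{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc. {\bf 368} (2016), 2679--2696.

\bibitem{FR}
J. E. Forn{\ae}ss and F. Rong, \emph{Estimate of the squeezing function for a class of bounded domains}, Math. Ann. {\bf 371} (2018); arXiv:1606.01335.

\bibitem{FS}
J. E. Forn{\ae}ss and N. Shcherbina, \emph{A domain with non-plurisubharmonic squeezing function}, J. Geom. Anal. {\bf 28} (2018); arXiv:1604.01480.

\bibitem{KZ}
K.-T. Kim and L. Zhang, \emph{On the uniform squeezing property of bounded convex domains in $\C^n$}, Pacific J. Math. {\bf 282} (2016), 341--358.

\bibitem{LSY}
K. Liu, X. Sun and S.-T. Yau, \emph{Canonical metrics on the moduli space of Riemann surfaces. I}, J. Differential Geom. {\bf 68} (2004), 571--637.

\bibitem{RY}
F. Rong and S. Yang, \emph{On the generalized squeezing functions and Fridman invariants of special domains}, Ann. Mat. Pura Appl. {\bf 201} (2022); arXiv:2111.09142.

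\bibitem{Y}
S.-K. Yeung, \emph{Geometry of domains with the uniform squeezing property}, Adv. Math. {\bf 221} (2009), 547--569.

\end{thebibliography}

\end{document}
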